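\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\ed}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]

\title{Exact realization of SDEs and non-linear filters\\ in a fixed dimension: the Osgood threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single stochastic differential equation (SDE) in dimension $2m+4$, driven by $m$ Brownian motions, whose present state determines the whole history of the noise. The noise is additive and the solution is almost surely unique. The drift can be given any modulus of continuity that fails Osgood's condition, so it can be locally H\"older of every order below one. Every continuous process adapted to the noise is a Borel function of the state of this equation. The solution of an SDE with commuting noise, in any dimension, is a continuous function of it.

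Under mild growth conditions, the optimal non-linear filter of a diffusion is also a continuous function of the state, exactly and for all time. In particular the cubic sensor, which has no smooth finite dimensional filter by the theorem of Hazewinkel, Marcus and Sussmann, has an exact filter of dimension six. The regularity is sharp. With additive noise and a continuous output, no dimension suffices if the drift satisfies Osgood's condition. With locally Lipschitz coefficients, no dimension suffices even for a Borel output.
\end{abstract}

\bigskip
{\bf Keywords:} Stochastic differential equations, dimension reduction, finite dimensional filters, cubic sensor, Osgood condition, Markovian realization.

\bigskip
AMS classification codes: 60H10, 60G35, 93E11, 93B15, 34A12

\section{Introduction}

In this paper we ask how many state variables are needed to follow the solution $X_t$ of a high or infinite dimensional SDE. We seek an SDE for a process $Z_t$ in $\R^n$, driven by the same noise, and a map $\phi$ for which $\phi(Z_t)$ reproduces $X_t$. We will see that the answer depends on the regularity allowed, and that it changes abruptly just below Lipschitz continuity.

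Armstrong and Brigo \cite{AB}, and later with Rossi Ferrucci \cite{ABR}, take $\phi$ to be a given smooth embedding and find the equations for $Z$ that are optimal over infinitesimal times. Their motivation, like that of the earlier projection filters \cite{BHL}, is that exact reduction is believed to be impossible in non-linear filtering, apart from special cases such as the Kalman and Bene\v{s} filters \cite{Benes}. The basic result behind this belief is due to Hazewinkel, Marcus and Sussmann \cite{HMS}. It concerns the cubic sensor, in which one observes the cube of a Brownian motion in white noise, and states that no non-constant conditional statistic can be computed by a smooth finite dimensional system. Further non-existence results are given in \cite{CMM,OP} and, recently, for $C^1$ quantum filters in \cite{Emerson}. These works assume differentiable coefficients. In the positive direction, universal approximation theorems such as \cite{BoydChua,CCHH} reach any prescribed accuracy by letting the dimension grow.

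We show that the error can be made zero, for all time, in a dimension that depends only on the number of noises. Moreover one equation for $Z$ serves for all problems, and only $\phi$ changes.

The mechanism can be seen in an ordinary differential equation. Let $V_s$ be a $1$-Lipschitz real input with $V_0\neq0$, and suppose we want to remember the sign of $V_0$. Write $\sat x=\max(-1,\min(1,x))$, take $\beta(s)=s^k$ with $k\geq2$, and consider
\[
u'=\beta'(s)\,\sat\frac{2u+(V_s-s)_+-(-V_s-s)_+}{\beta(s)},\qquad u(0)=0 .
\]
If $V_0>0$, the input forces $u=\beta$ for small $s$. From then on the term $2u$ maintains this equality, and the input cannot move fast enough to oppose it. If $V_0<0$, the only solution is $u=-\beta$. Thus the equation records one bit and picks up nothing else from the input, which leaves the finer digits of $u$ free for other bits. The right hand side is locally H\"older of order $1-1/k$.

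To record a whole path, such decisions must be taken at a dense set of times. Infinitely many are then taken in every time interval, and they have to share finitely many coordinates. Since there is no first decision, uniqueness cannot be proved by induction on time. We state our main theorem in Section \ref{sec:statement} and resolve these difficulties in Section \ref{sec:construction}. Section \ref{sec:sde} applies the theorem to SDEs in $\R^r$.

Section \ref{sec:obstructions} shows that the regularity cannot be improved. The Lipschitz case needs more than the usual rank argument, because even smooth coefficients can give an exact result on an event of probability $1-\delta$.

Section \ref{sec:filtering} treats non-linear filtering. We prove that the optimal filter is a continuous function of $Z_t$. For the cubic sensor with additive noise in the equation for $Z$, we determine exactly which moduli of continuity of the drift allow this. Section \ref{sec:conclusions} collects our conclusions.

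The situation has two static precedents. Kolmogorov's superposition theorem \cite{Kolmogorov} holds for continuous functions, whereas Vitushkin \cite{Vitushkin} found obstructions for smooth ones. In statistics, Denny \cite{Denny} gave a continuous real function on $\R^n$ that is injective almost everywhere, whereas Hipp \cite{Hipp} showed that locally Lipschitz real sufficient statistics force exponential families. The idea of storing symbols in the digits of a real variable is standard in analogue computation \cite{Branicky}, and the obstacle that continuity poses to decisions in bounded time is discussed in \cite{Lamport}. We know of no earlier exact realization theorem of the present kind for SDEs or filters.

\section{Realizations and the universal SDE}
\label{sec:statement}

Let $\cW$ be the space of continuous paths $w:[0,\infty)\to\R^m$ with $w_0=0$, and let $W$ be the coordinate process. A law $\P$ on $\cW$ is {\em admissible} if on each bounded time interval it is absolutely continuous with respect to Wiener measure. This includes the observation processes of filtering theory.

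\begin{definition}
A {\em realization} of dimension $n$ of a process $X$ consists of an SDE
\begin{equation}\label{eq:general}
\ed Z=A(Z)\,\ed t+B(Z)\,\ed W
\end{equation}
on $\R^n$, with a deterministic initial condition and a unique non-exploding solution, and an {\em output map} $\phi$ such that almost surely $X_t=\phi(Z_t)$ for all $t\geq0$.
\end{definition}

A {\em modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,1]$ that vanishes only at $0$. A map $g$ {\em has modulus} $\omega$ if $|g(p)-g(p')|\leq C\omega(|p-p'|)$ whenever $|p-p'|\leq1$. It has {\em local} modulus $\omega$ if this holds on each compact set. {\em Osgood's condition} is
\[
\int_0^1\frac{\ed x}{\omega(x)}=\infty .
\]
It is the classical criterion for uniqueness for ODEs. It holds for $x$ and $x\log(e/x)$, and fails for $x\log^2(e^2/x)$ and for $x^\alpha$ with $\alpha<1$.

Define the {\em clock} of a path by
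\[
S_t(w)=\int_0^te^{|w_\tau|^2}\,\ed\tau .
\]
Its {\em occupation measure} $\mu_{t,w}$ is the image of Lebesgue measure on $[0,t]$ under $\tau\mapsto(\tau,w_\tau)$.

\begin{definition}
Let $F(t,w)$ take values in a closed convex subset $\mathcal K$ of a Banach space. We call $F$ {\em relaxable} if $F(t_n,w^n)$ converges whenever $t_n$ and $w^n_{t_n}$ converge, $S_{t_n}(w^n)$ is bounded, and $\mu_{t_n,w^n}$ converges weakly.
\end{definition}

This says that $F$ has a limit along rapidly oscillating inputs, as in the theory of relaxed controls.

Our SDE has state $Z=(y,s,v,u)\in\R^m\times\R\times\R^{m+1}\times\R^2=\R^{2m+4}$. It is
\begin{equation}\label{eq:universal}
\begin{aligned}
\ed y&=\ed W, & \ed s&=e^{|y|^2}\ed t,\\
\ed v&=(1,y)\,\ed t,\qquad & \ed u&=e^{|y|^2}g(s,v,u)\,\ed t,\qquad Z_0=0 .
\end{aligned}
\end{equation}
Because the noise is additive, this makes sense for each individual path $w$.

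\begin{theorem}[Universal SDE]\label{thm:main}
Let $m\geq1$ and let $\omega$ be a modulus that fails Osgood's condition. There is a bounded map $g:\R^{m+4}\to\R^2$ with modulus $\omega$ such that the following hold for every admissible law $\P$.
\begin{enumerate}[(i)]
\item For each $w\in\cW$, equation \eqref{eq:universal} has a distinguished global solution $Z(w)$. The value $Z_t(w)$ is a Borel function of $w|_{[0,t]}$ and determines $w|_{[0,t]}$. For $\P$-almost every $w$ there is no other solution on any interval $[0,t]$.
\item For every relaxable $F$ there is a continuous $\phi:\R^{2m+4}\to\mathcal K$ with $F(t,w)=\phi(Z_t(w))$ for all $t$ and $w$.
\item For every continuous process $X$ in a separable Banach space, adapted to the completed filtration of $W$, there is a Borel $\phi$ such that almost surely $X_t=\phi(Z_t)$ for all $t\geq0$.
\item For $X$ as in (iii) and $\delta>0$, there are a bounded $C^\infty$ map $\tilde g$ and a continuous $\phi$ such that the solution $\tilde Z$ of \eqref{eq:universal} with $\tilde g$ in place of $g$ satisfies
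\[
\P\big(X_t=\phi(\tilde Z_t)\text{ for all }t\geq0\big)\geq1-\delta .
\]
\end{enumerate}
\end{theorem}

Part (iii) applies, for example, to continuous strong solutions of SPDEs, delay equations and Volterra equations driven by $W$.

\section{Constructing the universal SDE}
\label{sec:construction}

The failure of Osgood's condition enters only through the following lemma, which is proved in Appendix \ref{app:ramp}.

\begin{lemma}\label{lem:ramp}
There is a smooth non-decreasing $\beta:\R\to[0,1]$ which vanishes exactly on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and satisfies
\[
\sup_{s>0}\frac{c\beta'(s)}{\omega(c\beta(s))}\to0\qquad\text{as }c\downarrow0 .
\]
\end{lemma}

We use the clock as our time variable. Let $s\mapsto T_s(w)$ be the inverse of $t\mapsto S_t(w)$, so that $T_s\leq s$, and put
\[
V_s(w)=\int_0^{T_s(w)}(1,w_\tau)\,\ed\tau .
\]
This curve is $1$-Lipschitz, since $\sqrt{1+|y|^2}\leq e^{|y|^2}$. The first three equations of \eqref{eq:universal} are solved explicitly, and the last becomes
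\begin{equation}\label{eq:ode}
\frac{\ed u}{\ed s}=g(s,V_s(w),u),\qquad u_0=0 .
\end{equation}

\subsection{Channels and questions}

Choose $f_j\in C_c([0,\infty)\times\R^m)$, $j\geq1$, with $|f_j|\leq1$ and with span dense in $C_0$. We call the components of $V_s(w)$ the {\em direct channels}, and the functions
\[
\int_0^{T_s(w)}f_j(\tau,w_\tau)\,\ed\tau
\]
the {\em indirect channels}. Each channel $G_s(w)$ is $1$-Lipschitz in $s$, vanishes at $s=0$, and is a Borel function of the path up to time $T_s(w)$. Equation \eqref{eq:ode} sees only the direct channels. We will make it record the indirect ones too, as these are needed for part (ii) of the theorem.

\begin{lemma}\label{lem:convex}
If $V(w^n)\to V(w)$ uniformly on $[0,q]$, then $G_q(w^n)\to G_q(w)$ for every channel $G$.
\end{lemma}
\begin{proof}
Fix $t<T_q(w)$. For large $n$ we have $S_t(w^n)<q$. Uniform convergence of the inverse clocks gives $S_t(w^n)\to S_t(w)$, and hence $\int_0^tw^n\to\int_0^tw$. The same holds for all smaller $t$, and $w^n$ is bounded in $L^2[0,t]$, so $w^n\to w$ weakly in $L^2[0,t]$.

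We now use strict convexity, in the manner of \cite{Visintin}. The Hessian of $\Psi(y)=e^{|y|^2}$ is at least $2I$, so
\[
\int_0^t|w^n-w|^2\leq S_t(w^n)-S_t(w)-\int_0^t\nabla\Psi(w)\cdot(w^n-w)\to0 .
\]
The result follows because $T_q(w^n)\to T_q(w)$ and each $f_j$ is bounded and uniformly continuous.
\end{proof}

A {\em question} is a triple $(G,q,\theta)$ consisting of a channel, a time $q>0$ and a threshold $\theta\in\R$. Its {\em answer} for $w$ is $+1$ if $G_q(w)\geq\theta$ and $-1$ otherwise. There is a {\em tie} if $G_q(w)=\theta$.

Fix a countable family of questions such that the times are all distinct, ties have Wiener measure zero, and for each channel the pairs $(q,\theta)$ are dense in $(0,\infty)\times\R$. This is possible since the law of $G_q$ has at most countably many atoms. From now on all questions belong to this family.

\begin{lemma}\label{lem:answers}
Suppose that the answer to each question about $G$ with time less than $s$ is eventually constant along $w^n$. Then $G(w^n)$ converges uniformly on $[0,s]$. If the limiting answers are those of $w$, the limit is $G(w)$.
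\end{lemma}
\begin{proof}
The sequence is precompact by the Arzel\`a--Ascoli theorem. If it had two limit points, some pair $(q,\theta)$ with $q<s$ would lie strictly between their graphs, and its answer would not stabilize. For the last claim, interleave $w^n$ with $w$.
\end{proof}

We next order the questions so that, with high probability, each answer can be read either from $V$ with a margin or from answers earlier in the list.

\begin{lemma}\label{lem:order}
The questions can be enumerated by $k\geq1$, with times $q_k$ and answers $\xi_k(w)$, so that there are numbers $\epsilon_k>0$ and Borel sets $E_k\subseteq\cW$ with the following properties. The set $E_k$ depends only on $w|_{[0,q_k]}$, and the Wiener measures of the complements are summable. If $w\in E_k$ and $\xi_k(w')\neq\xi_k(w)$, then either
\begin{enumerate}[(a)]
\item $|V_{q_k}(w')-V_{q_k}(w)|\geq\epsilon_k$, or
\item $\xi_i(w')\neq\xi_i(w)$ for some $i<k$ with $q_i<q_k$.
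\end{enumerate}
\end{lemma}
\begin{proof}
List the direct and the indirect questions separately. For the $l$-th direct question, choose $\epsilon$ so that $E=\{|G_q-\theta|\geq\epsilon\}$ has measure at least $1-2^{-l}$. Then (a) holds.

Consider the $l$-th indirect question $(G,q,\theta)$. Partition $\cW$ by the answers to those of the first $n$ direct questions that have time less than $q$. Let $E(n)$ be the union of the cells on which the answer to $(G,q,\theta)$ is constant. These sets increase with $n$. If $w$ lies in none of them, pick $w^n$ in the same cell as $w$ with the opposite answer. Lemmas \ref{lem:answers} and \ref{lem:convex} give $G_q(w^n)\to G_q(w)$, so $w$ has a tie.

Hence we can choose increasing integers $n_l$ such that $E=E(n_l)$ has measure at least $1-2^{-l}$. Insert this question just after the $n_l$-th direct question and take $\epsilon=1$. Then (b) holds.
\end{proof}

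Let $\cW_0$ be the set of paths that have no ties and that, for each integer $Q$, belong to all but finitely many of the $E_k$ with $q_k\leq Q$. Each of these countably many conditions involves only a bounded time interval. So the Borel--Cantelli lemma gives $\P(\cW_0)=1$ for every admissible $\P$.

\subsection{Storing the answers in the plane}

Put
\[
e_k=(\cos2^{-k},\sin2^{-k}),\qquad \beta_k(s)=c_k\,\beta\Big(\frac{s-q_k}{\ell_k}\Big),\qquad I_k=[q_k,q_k+\ell_k].
\]
The positive constants are chosen by induction on $k$. First set
\[
\gamma_k=\tfrac16\min\Big(\{1,\epsilon_k\}\cup\{2^{-i-2}\beta_i(q_k): i<k,\ q_i<q_k\}\Big).
\]
Next choose $\ell_k\leq\epsilon_k/4$ so that $I_k$ contains no $q_i$ with $i<k$. Finally, using Lemma \ref{lem:ramp}, choose $c_k$ so small that
\begin{gather}
c_k\leq2^{-k-4}\min(\gamma_k,c_1,\ldots,c_{k-1}),\label{eq:small}\\
\|\beta_k\|_{C^{k+1}}\leq2^{-k}(\gamma_k)^k,\qquad \beta_k'\leq4^{-k}\omega(\beta_k).\label{eq:slow}
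\end{gather}
The intended solution of \eqref{eq:ode} is the $1$-Lipschitz curve
\[
U_s(w)=\sum_k\xi_k(w)\beta_k(s)e_k .
\]

As $\beta_k$ grows from zero it passes through the sizes of infinitely many terms already stored. The next lemma shows that they cannot cancel it.

\begin{lemma}\label{lem:separation}
If $i$ is the least index with $q_i<s$ and $\xi_i(w)\neq\xi_i(w')$, then
\[
|U_s(w)-U_s(w')|\geq2^{-i-2}\beta_i(s).
\]
\end{lemma}
\begin{proof}
Put $d_l=(\xi_l(w)-\xi_l(w'))/2$. The terms of $\sum_ld_l\beta_l(s)e_l$ with $l<i$ vanish. Let $j>i$ be the least index with $d_j\neq0$ and $q_j<q_i$. If there is none, put $j=\infty$ and $c_j=0$. Otherwise $I_j$ ends before $q_i$, so $\beta_j(s)=c_j$. Let $M=\max(\beta_i(s),c_j)$.

A non-zero term with $i<l<j$ has $q_i<q_l<s$. By \eqref{eq:small} its size is at most $2^{-l-4}\beta_i(q_l)\leq2^{-l-4}M$. A term with $l>j$ has size at most $2^{-l-4}c_j$. Together these terms contribute at most $2^{-i-4}M$.

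The sine of the angle between $e_i$ and $e_j$ is at least $2^{-i-2}$. So the sum of the terms $i$ and $j$ has size at least $2^{-i-2}M$, and the whole sum has size at least $2^{-i-3}M$.
\end{proof}

\begin{corollary}\label{cor:recall}
If $s_n\to s$ and $U_{s_n}(w^n)$ converges, then for every channel $G(w^n)$ converges uniformly on $[0,s]$. If $U_{s_n}(w^n)\to U_s(w)$, the limit is $G(w)$.
\end{corollary}
\begin{proof}
The sequence $U_s(w^n)$ has the same limit. Let $q_k<s$. By Lemma \ref{lem:separation}, two paths with different $k$-th answers have values of $U_s$ at distance at least $\min\{2^{-i-2}\beta_i(s):i\leq k,\ q_i<s\}>0$. So Lemma \ref{lem:answers} applies.
\end{proof}

\subsection{The drift}

Write $\Gamma_s(w)=(s,V_s(w),U_s(w))$. This is a $2$-Lipschitz curve in $\R^{m+4}$. For $p\in\R^{m+4}$ define
\[
D_k^\pm(p)=\min\Big(1,\dist\big(p,\{\Gamma_s(w):s\geq0,\ \xi_k(w)=\pm1\}\big)\Big),\qquad D_k=D_k^--D_k^+ ,
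\]
where the distance to the empty set is infinite. The function $D_k$ is $2$-Lipschitz, and its sign is our reading of the $k$-th answer. The margin of this reading along the intended solution is
\[
\Delta_k(s,w)=\xi_k(w)D_k(\Gamma_s(w))=D_k^{-\xi_k(w)}(\Gamma_s(w)).
\]

\begin{lemma}\label{lem:gap}
Let $s\in I_k$. Then
\begin{enumerate}[(i)]
\item $\Delta_k(s,w)\geq2^{-k-4}\beta_k(s)$ for every $w$;
\item $\Delta_k(s,w)\geq\gamma_k$ for $w\in E_k$;
\item $\Delta_k(s,w)>0$ for $w\in\cW_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_k(w')\neq\xi_k(w)$. Since $s$ is a coordinate of $\Gamma_s$, for every $s'$ we have
\begin{equation}\label{eq:third}
|\Gamma_s(w)-\Gamma_{s'}(w')|\geq\tfrac13|\Gamma_s(w)-\Gamma_s(w')|.
\end{equation}
Suppose first that alternative (b) of Lemma \ref{lem:order} holds. The index $i$ of Lemma \ref{lem:separation} is then less than $k$, and $q_i<q_k$ because $q_i\notin I_k$. So the right side of \eqref{eq:third} is at least $\frac13 2^{-i-2}\beta_i(q_k)\geq\gamma_k$. This suffices for (i) and (ii).

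Suppose that (b) fails. If $s>q_k$, then $i=k$, which gives (i). For $s=q_k$, (i) is trivial. If $w\in E_k$, then (a) holds, so $|V_s(w)-V_s(w')|\geq\epsilon_k-2\ell_k\geq3\gamma_k$. This gives (ii).

In (iii) only $s=q_k$ remains. If $\Delta_k(q_k,w)=0$, there are paths $w^n$ with the opposite answer and $\Gamma_{s_n}(w^n)\to\Gamma_{q_k}(w)$. By Corollary \ref{cor:recall}, $w$ then has a tie.
\end{proof}

For $p=(s,v,u)$ we now define
\begin{equation}\label{eq:drift}
g(p)=\sum_k\beta_k'(s)\chi_k(p)e_k,\qquad \chi_k(p)=\sat\frac{2^{k+5}D_k(p)}{\beta_k(s)},
\end{equation}
with $\chi_k(p)=0$ for $s\leq q_k$.

\begin{proposition}\label{prop:drift}
The map $g$ is bounded and has modulus $\omega$. For every $w$, the curve $U(w)$ solves \eqref{eq:ode}.
\end{proposition}
\begin{proof}
The series converges uniformly by \eqref{eq:slow}. Wherever $\beta_k'(s)\neq0$, Lemma \ref{lem:gap}(i) gives $\chi_k(\Gamma_s(w))=\xi_k(w)$. So $U(w)$ is a solution.

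The product $\beta_k\chi_k=\max(-\beta_k,\min(\beta_k,2^{k+5}D_k))$ is $2^{k+6}$-Lipschitz. Hence, if $x=|p-p'|\leq1$, then
\[
\beta_k(s)\,|\chi_k(p)-\chi_k(p')|\leq2^{k+7}x .
\]
Concavity gives $\omega(b)\min(1,x/b)\leq\omega(x)$ for $0<b\leq1$. By \eqref{eq:slow}, the $k$-th term of $g$ therefore changes between $p$ and $p'$ by at most
\[
\|\beta_k''\|_\infty\,x+4^{-k}\omega(\beta_k(s))\,|\chi_k(p)-\chi_k(p')|\leq2^{-k}x+2^{7-k}\omega(x).
\]
Sum over $k$ and use $x\leq\omega(x)/\omega(1)$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
If $w\in\cW_0$, then $U(w)$ is the only solution of \eqref{eq:ode} on any interval $[0,Q]$.
\end{proposition}
\begin{proof}
Let $u$ be a solution and put $p_s=(s,V_s(w),u_s)$. Then
\[
u_s=\sum_k\eta_k(s)e_k,\qquad \eta_k(s)=\int_0^s\beta_k'(\tau)\chi_k(p_\tau)\,\ed\tau,\qquad|\eta_k|\leq c_k .
\]
Call $k$ {\em correct up to} $\sigma$ if $\eta_k=\xi_k(w)\beta_k$ on $[0,\sigma]$. Let $\sigma\leq Q$ be the largest time up to which every $k$ is correct. Then $p_\sigma=\Gamma_\sigma(w)$. Suppose that $\sigma<Q$.

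We first show that each individual $k$ is correct up to some $\sigma_k>\sigma$. If $\sigma\notin I_k$, this holds because $\beta_k'$ vanishes near $\sigma$. If $\sigma\in I_k$, parts (i) and (iii) of Lemma \ref{lem:gap} show that
\begin{equation}\label{eq:saturated}
2^{k+5}\xi_k(w)D_k(p_s)>\beta_k(s)
\end{equation}
at $s=\sigma$. By continuity this persists for a short time, and it implies $\eta_k'=\xi_k(w)\beta_k'$.

The times $\sigma_k$ might accumulate at $\sigma$, so a second argument is needed. Only finitely many $k$ have $q_k\leq Q$ and $w\notin E_k$. Let $\sigma'>\sigma$ be the minimum of $Q$ and their times $\sigma_k$. We prove by induction on $k$ that every index is correct up to $\sigma'$. This is clear for those finitely many indices and when $q_k>Q$. So suppose that $w\in E_k$ and that all $i<k$ are correct up to $\sigma'$. For $s\leq\sigma'$, \eqref{eq:small} gives
\[
|p_s-\Gamma_s(w)|\leq2\sum_{l\geq k}c_l\leq4c_k\leq\gamma_k/8 .
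\]
If also $s\in I_k$, Lemma \ref{lem:gap}(ii) gives $\xi_k(w)D_k(p_s)\geq3\gamma_k/4>c_k$. Thus \eqref{eq:saturated} holds on $I_k\cap[0,\sigma']$, and $k$ is correct up to $\sigma'$. This contradicts the choice of $\sigma$.
\end{proof}

\subsection{The output maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Put $Z_t(w)=(w_t,\Gamma_{S_t(w)}(w))$. By Propositions \ref{prop:drift} and \ref{prop:unique}, this solves \eqref{eq:universal}, and uniquely so for $w\in\cW_0$. It involves only answers with $q_k<S_t(w)$, which depend only on $w|_{[0,t]}$. Suppose $Z_t(w)=Z_t(w')$. Corollary \ref{cor:recall}, applied to a constant sequence, gives $V(w)=V(w')$ on $[0,S_t(w)]$. So the inverse clocks agree, the primitives of $w$ and $w'$ agree on $[0,t]$, and $w=w'$ on $[0,t]$.

(ii) Suppose $Z_{t_n}(w^n)$ converges. Then so do its coordinates $t_n$, $w^n_{t_n}$ and $S_{t_n}(w^n)$. By Corollary \ref{cor:recall} for the indirect channels, $\int f_j\,\ed\mu_{t_n,w^n}$ converges for each $j$. The bound on the clock makes these measures tight, so they converge weakly. Hence $F(t_n,w^n)$ converges.

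By interleaving sequences, we see that the limit depends only on $\lim Z_{t_n}(w^n)$. This defines $\phi$ on the closure of the set of all values $Z_t(w)$, and a diagonal argument shows that $\phi$ is continuous there. Dugundji's theorem \cite{Dugundji} states that a continuous map from a closed subset of a metric space into a convex subset of a Banach space extends continuously, with values in the same convex set. This gives $\phi$ on $\R^{2m+4}$.

(iii) There is a set of full measure on which $X$ is continuous and, for each rational $t$, $X_t$ is a function of $w|_{[0,t]}$. By continuity the latter holds for all $t$. Lusin's theorem gives compact subsets $K_1\subseteq K_2\subseteq\cdots$ of this set, with $\P(K_j)\to1$, on which $w\mapsto(Z(w),X(w))$ is continuous for locally uniform convergence.

The map $(t,w)\mapsto Z_t(w)$ is continuous on $[0,\infty)\times K_j$, and it is proper since $t$ is a coordinate of $Z_t$. So it is a quotient map onto a closed set $C_j$. By (i), the rule $\phi(Z_t(w))=X_t(w)$ is well defined on $\bigcup_jC_j$, and it is continuous on each $C_j$. Setting $\phi=0$ elsewhere gives a Borel map.

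(iv) Choose $j$ with $\P(K_j)\geq1-\delta/2$ and extend $\phi|_{C_j}$ continuously. It remains to find a smooth $\tilde g$ with $\P(\tilde Z=Z)\geq1-\delta/2$.

By parts (ii) and (iii) of Lemma \ref{lem:gap}, for $w\in\cW_0$ and each integer $Q\geq1$,
\[
\inf\{\Delta_k(s,w)/\gamma_k:\ Q-1<q_k\leq Q,\ s\in I_k\}>0 .
\]
Choose $\lambda_Q\in(0,1)$ so that, on an event of probability at least $1-\delta/2$, this infimum is at least $\lambda_Q$ for every $Q$. For $Q-1<q_k\leq Q$, let $\tilde\chi_k$ be the convolution of $\operatorname{sign}D_k$ with a standard mollifier of radius $\lambda_Q\gamma_k/4$. Its derivatives of order $l$ are bounded by $C_l(\lambda_Q\gamma_k)^{-l}$. By \eqref{eq:slow}, the series $\tilde g=\sum_k\beta_k'\tilde\chi_ke_k$ converges with all its derivatives on each half-space $\{s<Q\}$, and its sum is bounded.

On our event, $\tilde\chi_k(\Gamma_s(w))=\xi_k(w)$ for all $k$ and $s\in I_k$. So $U(w)$ is the unique solution of the smooth equation.
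\end{proof}

\begin{remark}
If $X$ takes values in $\R^r$, the map $\phi$ in (iv) can be approximated uniformly by smooth maps. So a smooth SDE of dimension $2m+4$ with a smooth output can follow $X$ to any prescribed accuracy, for all $t\geq0$, with probability $1-\delta$. No stability of $X$ is required.
\end{remark}

\section{SDEs with commuting noise}
\label{sec:sde}

Consider the Stratonovich SDE on $\R^r$
\begin{equation}\label{eq:sde}
\ed X=a(X)\,\ed t+\sum_{\alpha=1}^m b_\alpha(X)\circ\ed W^\alpha,\qquad X_0=x_0,
\end{equation}
where $a$ is Lipschitz and the $b_\alpha$ are smooth with bounded first and second derivatives. Parts (iii) and (iv) of Theorem \ref{thm:main} always apply to $X$. When the noise commutes we can say more.

\begin{theorem}[Exact reduction of SDEs]\label{thm:sde}
If the vector fields $b_\alpha$ commute, then \eqref{eq:universal} realizes $X$ with a continuous output map, whatever the value of $r$. In particular, for $m=1$ every equation \eqref{eq:sde} has such a realization of dimension six.
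\end{theorem}
\begin{proof}
Let $\Theta(y,\cdot)$ be the time one flow of $\sum_\alpha y^\alpha b_\alpha$. The Doss--Sussmann representation \cite{Doss,Sussmann} states that $X_t=\Theta(W_t,\zeta_t)$, where
\[
\zeta_t'=J(W_t,\zeta_t),\qquad\zeta_0=x_0,\qquad J(y,x)=D_x\Theta(y,x)^{-1}a(\Theta(y,x)).
\]
By Gronwall's lemma, $|J(y,x)|$ and the local Lipschitz constant of $J$ in $x$ are at most $Ce^{C|y|}(1+|x|)$. We check that $\Theta(w_t,\zeta_t(w))$ is relaxable.

Take a sequence as in the definition, with $t_n<T$ and $\mu_n=\mu_{t_n,w^n}\to\mu$. The path $\zeta(w^n)$ stopped at $t_n$ solves
\[
\zeta_t=x_0+\int_{[0,t]\times\R^m}J(y,\zeta_\tau)\,\mu_n(\ed\tau,\ed y),\qquad t\leq T.
\]
The time marginals of $\mu_n$ and $\mu$ are at most Lebesgue measure, and their integrals of $e^{|y|^2}$ are bounded. By Gronwall's lemma and the Cauchy--Schwarz inequality, the solutions are bounded and equicontinuous. Since $e^{C|y|}$ is uniformly integrable, every limit point solves the same equation with $\mu$ in place of $\mu_n$. That equation has only one solution, again by Gronwall's lemma. So $\zeta_{t_n}(w^n)$ converges, and Theorem \ref{thm:main}(ii) applies.
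\end{proof}

Commutativity cannot simply be dropped. On the event $\sup_{t\leq1}|W_t|\leq1$ the state $Z_1$ is bounded, while the L\'evy area of a planar Brownian motion is not.

\section{Obstructions to more regular realizations}
\label{sec:obstructions}

Fix $t>0$ and let $W$ be a Brownian motion. Let $F$ be an $\R^N$ valued function of $w|_{[0,t]}$, continuous in the uniform norm.

\begin{definition}
We say that $F$ has {\em full rank} if there are smooth paths $k^1,\ldots,k^N\in\cW$ and a non-empty open set $O$ of paths on $[0,t]$ such that, for each $w\in O$, the map $x\mapsto F(w+x\cdot k)$ is a $C^1$ diffeomorphism near $0\in\R^N$. Here $x\cdot k=\sum_i x_ik^i$.
\end{definition}

\begin{theorem}[Lower bounds on the dimension]\label{thm:obstruction}
Suppose that $F$ has full rank and that $F(W)=\phi(Z_t)$ almost surely, with $Z_t\in\R^n$.
\begin{enumerate}[(i)]
\item If $Z$ is a non-exploding solution of \eqref{eq:general} with $A$ and $B$ locally Lipschitz, and $\phi$ is Borel, then $n\geq N$.
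\item If $Z$ is a non-exploding solution of \eqref{eq:general} with $B$ constant, $A$ has a local modulus satisfying Osgood's condition, and $\phi$ is continuous, then $n\geq N$.
\item If $\phi$ is locally H\"older of order $\alpha\in(0,1]$, then $n\geq\alpha N$, whatever the random vector $Z_t$.
\end{enumerate}
\end{theorem}

In (i) we cannot differentiate $\phi$. The following lemma replaces the chain rule.

\begin{lemma}\label{lem:sobolev}
Let $\Omega\subseteq\R^N$ be an open ball and let $G\in W^{1,N}(\Omega,\R^n)$. If there is a Borel map $\psi$ with $\psi(G(x))=x$ almost everywhere, then $n\geq N$.
\end{lemma}
\begin{proof}
Let $d\leq n$ be the essential maximum of the rank of $DG$, and suppose $d<N$. Choose $\alpha=\ed G^{i_1}\wedge\cdots\wedge\ed G^{i_d}$ which is not almost everywhere zero, with $\alpha=1$ if $d=0$. Approximating $G$ by smooth maps in $W^{1,N}$, we find for $\kappa\in C_c^\infty(\R^n)$ that, in the sense of distributions,
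\[
\ed(\kappa(G)\alpha)=\sum_j\partial_j\kappa(G)\,\ed G^j\wedge\alpha=0 .
\]
The last equality follows from the maximality of $d$.

Such $\kappa$ are dense in $L^1$ of the image of $|\alpha|\,\ed x$ under $G$. So $\ed(\kappa(G)\alpha)=0$ for every bounded Borel $\kappa$. We may assume that $\psi$ is bounded. Taking $\kappa=1$ and $\kappa=\psi_i$ gives $\ed x_i\wedge\alpha=0$ for every $i$. Since $d<N$, this forces $\alpha=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
(i) For each integer $R$, modify $A$ and $B$ outside the ball of radius $R$ to make them bounded and Lipschitz. Let $Z^{R,x}$ solve the modified equation driven by $W+x\cdot k$, for $|x|\leq2$. The Burkholder and Gronwall inequalities give, for $p>N+1$,
\[
\E\sup_{\tau\leq t}|Z^{R,x}_\tau-Z^{R,x'}_\tau|^p\leq C|x-x'|^p .
\]
By Kolmogorov's criterion we may take the path $Z^{R,x}$ to be continuous in $x$. By Fatou's lemma applied to difference quotients, $x\mapsto Z^{R,x}_t$ almost surely lies in $W^{1,p}$ of the unit ball.

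Consider the implication
\[
\sup_{\tau\leq t}|Z^{R,x}_\tau|<R\quad\Longrightarrow\quad F(W+x\cdot k)=\phi(Z^{R,x}_t).
\]
It holds almost surely for $x=0$. By Girsanov's theorem and uniqueness, it holds almost surely for each $x$. Hence it almost surely holds for almost every $x$.

Wiener measure has full support and $Z$ does not explode. So we can choose $R$ and a sample with all these properties for which $W\in O$ and $\sup|Z^{R,0}|<R$. On a small ball about $0$, the map $x\mapsto Z_t^{R,x}$ then has a Borel left inverse almost everywhere. Lemma \ref{lem:sobolev} gives $n\geq N$.

(ii) The equation is an ODE for $Z-Bw$. By Osgood's theorem its solution is unique. Hence the set of $w$ for which it exists on $[0,t]$ is open, and $Z_t(w)$ is continuous on this set. The set has full measure, so it is dense, and $F=\phi(Z_t)$ throughout it by continuity. Choose $w\in O$ in this set. Then $x\mapsto Z_t(w+x\cdot k)$ is continuous and injective near $0$. Invariance of domain gives $n\geq N$.

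(iii) If $n<\alpha N$, then $\phi(\R^n)$ is a $\sigma$-compact set of Lebesgue measure zero in $\R^N$. By the theorems of Cameron--Martin and Fubini, there is $w\in O$ such that $F(w+x\cdot k)$ lies in this set for almost every $x$. This is impossible for a local diffeomorphism.
\end{proof}

\begin{example}[A chain of integrators]
Let $\ed X^1=\ed W$ and $\ed X^{j}=X^{j-1}\ed t$ for $2\leq j\leq r$, with $X_0=0$. Then $X_t$ is a surjective linear function of $w$, so it has full rank. In the classes (i) and (ii), not one of the $r$ variables can be saved. By Theorem \ref{thm:sde}, six variables suffice once the drift may have modulus $x\log^2(e^2/x)$.
\end{example}

\section{Application to non-linear filtering}
\label{sec:filtering}

\subsection{The filtering problem}

Let the signal $X\in\R^r$ and the observation $Y\in\R^m$ satisfy
\[
\ed X_t=f(X_t,t)\,\ed t+\sigma(X_t,t)\,\ed\hat W_t,\qquad \ed Y_t=h(X_t,t)\,\ed t+\ed\tilde W_t,\quad Y_0=0 .
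\]
Here $X_0$ and the Brownian motions $\hat W$ and $\tilde W$ are independent. We assume that $f$ and $\sigma$ are locally Lipschitz, that $X$ does not explode, and that $h$ is $C^2$. For $H_t=h(X_t,t)$, It\^o's formula gives $\ed H=a\,\ed t+b\,\ed\hat W$ with continuous processes $a$ and $b$. We assume that for each $T$ there are constants $C$ and $\epsilon\in(0,1]$ such that
\begin{equation}\label{eq:growth}
|a_t|+|b_t|^2\leq C(1+|H_t|^{2-\epsilon})\quad(t\leq T),\qquad \E e^{\lambda|H_0|}<\infty\quad(\lambda>0).
\end{equation}
This holds if $f$ and $\sigma$ are bounded and $h\in C_b^2$. It also holds if $X$ is a scalar Brownian motion with compactly supported initial law and $h$ is any polynomial in $x$.

On bounded intervals the law of $Y$ is equivalent to Wiener measure, so it is admissible. We use the Kallianpur--Striebel formula in Clark's pathwise form \cite{Clark}, \cite[Chapter 5]{BainCrisan}. For $w\in\cW$ put
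\begin{gather*}
L_t^w=\exp\Big(w_t\cdot H_0+\int_0^t(w_t-w_\tau)\cdot\ed H_\tau-\frac12\int_0^t|H_\tau|^2\,\ed\tau\Big),\\
\rho_t^w(\psi)=\E[\psi(X_t)L_t^w],\qquad \pi_t^w=\rho_t^w/\rho_t^w(1).
\end{gather*}
Then $\pi_t^Y$ is the conditional law of $X_t$ given $Y|_{[0,t]}$, that is, the optimal filter. The probability measures on $\R^r$ form a closed convex subset $\mathcal P(\R^r)$ of the dual of the bounded Lipschitz functions, and the dual norm metrizes weak convergence.

\subsection{An exact finite dimensional filter}

\begin{theorem}[The optimal filter in dimension $2m+4$]\label{thm:filter}
Assume \eqref{eq:growth}, and let $Z$ be the almost surely unique solution of \eqref{eq:universal} driven by $Y$. There is a continuous map $\phi:\R^{2m+4}\to\mathcal P(\R^r)$ such that
\[
\pi_t^Y=\phi(Z_t)\qquad\text{for all }t\geq0 .
\]
Moreover, $\pi_t^Y(\psi)$ is a continuous function of $Z_t$ for every continuous $\psi$ with $\E\sup_{t\leq T}\psi(X_t)^4<\infty$ for all $T$.
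\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}(ii), we need only prove relaxability. Take a sequence $(t_n,w^n)$ as in the definition, with $t_n<T$, and put
\[
\nu_n(\tau)=(w^n_{t_n}-w^n_\tau)1_{\tau\leq t_n}.
\]
The bound on the clock makes $\nu_n$ bounded in $L^p[0,T]$ for every finite $p$. Convergence of the occupation measures then shows that $\nu_n$ and $\nu_n\nu_n^\top$ converge weakly in $L^2[0,T]$. Let $\nu$ be the limit of $\nu_n$.

Write $L_n=L^{w^n}_{t_n}=K_nM_n(T)$, where $M_n$ is the stochastic exponential of $\int\nu_n^\top b\,\ed\hat W$ and
\[
K_n=\exp\Big(w^n_{t_n}\cdot H_0+\int_0^{t_n}\big(\nu_n\cdot a+\tfrac12|b^\top\nu_n|^2-\tfrac12|H|^2\big)\,\ed\tau\Big).
\]
By \eqref{eq:growth} and Young's inequality,
\[
2|\nu_n||a|+2|\nu_n|^2|b|^2-\tfrac12|H|^2\leq C(1+|\nu_n|)^{4/\epsilon}.
\]
Hence $K_n\leq Ce^{C|H_0|}$. Since $a$ and $b$ have continuous paths, $K_n$ converges almost surely to a positive limit. So $\psi(X_{t_n})K_n$ converges in $L^2$. The same inequality shows that $L_n^2$ is at most $Ce^{C|H_0|}$ times the stochastic exponential of $2\int\nu_n^\top b\,\ed\hat W$. The latter is a supermartingale, so
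\begin{equation}\label{eq:L2}
\sup_n\E L_n^2<\infty .
\end{equation}

Next let $b^R=b\,1_{|b|\leq R}$, and define $M_n^R$ using $b^R$ in place of $b$. It agrees with $M_n$ on the event $A_R=\{\sup_{[0,T]}|b|\leq R\}$. We claim that $M_n^R(T)$ converges weakly in $L^2$ to a positive limit.

The maps $\tau\mapsto M_n^R(\tau)\in L^2$ are bounded and equicontinuous, since $\nu_n$ is bounded in $L^4$. So any subsequence has a further subsequence that converges weakly, uniformly in $\tau$, to an adapted process $M$. Testing against products of a random variable and a function of time shows that $\nu_nM_n^R\to\nu M$ weakly in $L^2(\ed\tau\otimes\P)$. Stochastic integration is a bounded linear operator, so it is weakly continuous. Therefore
\[
M=1+\int M\nu^\top b^R\,\ed\hat W .
\]
Thus $M$ is the stochastic exponential of $\int\nu^\top b^R\,\ed\hat W$, whichever subsequence was taken. This proves the claim.

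It follows that $\E[\psi(X_{t_n})L_n1_{A_R}]$ converges. For $\psi=1$ and large $R$ the limit is positive. By \eqref{eq:L2}, the contribution from the complement of $A_R$ tends to zero uniformly in $n$ as $R\to\infty$, and the measures $\rho^{w^n}_{t_n}$ are tight. So $\pi^{w^n}_{t_n}(\psi)$ converges and $\pi^{w^n}_{t_n}$ converges weakly.
\end{proof}

The equation for $Z$ does not depend on $f$, $\sigma$, $h$, the prior or the dimension $r$. If \eqref{eq:growth} fails, or if the signal and observation noises are correlated, parts (iii) and (iv) of Theorem \ref{thm:main} still apply, provided that the law of $Y$ is admissible and the filter has continuous paths.

\subsection{The cubic sensor}

Now let $r=m=1$, $f=0$ and $\sigma=1$, and let the prior $\pi_0$ have compact support. Let $h(x)$ be a polynomial of degree at least two. This includes the sensor $x^3$ of \cite{HMS} and the sensor $x+\epsilon x^3$, $\epsilon\neq0$, used as a test case in \cite{AB}.

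\begin{proposition}\label{prop:rank}
For every $t>0$ and $N$ there are bounded Lipschitz functions $\psi^1,\ldots,\psi^N$ such that $F(w)=(\pi_t^w(\psi^i))_{i\leq N}$ has full rank.
\end{proposition}
\begin{proof}
The operator $\frac12(-\partial_x^2+h^2)$ has simple eigenvalues $\lambda_0<\lambda_1<\cdots$ and an orthonormal basis of Schwartz eigenfunctions $\psi_j$, with $\psi_0>0$. Let $P_\tau$ be its Feynman--Kac semigroup.

We first show that $\psi_j/\psi_0$ is bounded as $x\to+\infty$. After a change of sign, $\psi_j$ is positive and decreasing for large $x$. Since $h^2$ grows at least like $x^4$, the maximum principle gives $\psi_0(x')\leq\psi_0(x)e^{-cx^2(x'-x)}$ for $x'\geq x$ and large $x$. Integrating the Wronskian, we obtain
\[
\Big(\frac{\psi_j}{\psi_0}\Big)'(x)=\frac{2(\lambda_j-\lambda_0)}{\psi_0(x)^2}\int_x^\infty\psi_j\psi_0\leq\frac{C_j}{x^2}\,\frac{\psi_j(x)}{\psi_0(x)},
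\]
which gives the bound. As $h$ is unbounded, $h\psi_0$ is not a finite combination of eigenfunctions. So the set $\mathcal J=\{j:\langle h\psi_0,\psi_j\rangle\neq0\}$ is infinite.

By the Markov property, the derivative of $\rho_t^w(\psi_j)$ at $w=0$ in a smooth direction $k$ is
\[
e^{-\lambda_jt}\int_0^tk'(\tau)\Lambda_j(\tau)\,\ed\tau,\qquad \Lambda_j(\tau)=e^{\lambda_j\tau}\pi_0\big(P_\tau(h\psi_j)\big).
\]
The measure $\pi_0P_\tau$ has an $L^2$ density for each $\tau>0$. So $\Lambda_j$ is analytic on $(0,\infty)$, and for $j\in\mathcal J$
\[
\Lambda_j(\tau)\sim\pi_0(\psi_0)\langle h\psi_0,\psi_j\rangle e^{(\lambda_j-\lambda_0)\tau}\qquad(\tau\to\infty).
\]
These functions are therefore linearly independent on $(0,\infty)$, and by analyticity on $(0,t)$. So the derivative of $\rho_t^w$ at $w=0$ has infinite rank. Normalization lowers the rank by at most one. Hence we can choose $N$ eigenfunctions and $N$ directions for which $x\mapsto F(x\cdot k)$ has an invertible Jacobian at $0$.

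Finally, $\log L_t^w$ is affine in $w$, and the proof of Theorem \ref{thm:filter} shows that $\rho_t^w(\psi)$ is continuous in $w$ and bounded on bounded sets, for bounded continuous $\psi$. So $x\mapsto\rho_t^{w+x\cdot k}(\psi)$ extends to an entire function, with bounds that are locally uniform in $w$. By Montel's theorem, its derivatives are continuous in $w$. The Jacobian therefore remains invertible for all $w$ near $0$.
\end{proof}

\begin{theorem}[The Osgood threshold]\label{thm:threshold}
Let $\omega$ be a modulus. The optimal filter for this problem has a finite dimensional realization with constant $B$, a drift of local modulus $\omega$ and a continuous output map if and only if
\[
\int_0^1\frac{\ed x}{\omega(x)}<\infty .
\]
In that case dimension six suffices. There is no finite dimensional realization with locally Lipschitz coefficients and a Borel output map, and none with a locally H\"older output map.
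\end{theorem}
\begin{proof}
Existence is Theorem \ref{thm:filter} with $m=1$. For the negative statements, fix $t>0$ and replace the law of $Y$ on $[0,t]$ by the equivalent Wiener measure. Then apply Theorem \ref{thm:obstruction} to the functional of Proposition \ref{prop:rank}, with $N$ arbitrarily large.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Whether an SDE or a filter is finite dimensional depends on the regularity one demands of the realization. Table \ref{tab:summary} gives the answers for the cubic sensor.

\begin{table}[htbp]
\centering
\begin{tabular}{p{42mm}p{24mm}p{42mm}}\toprule
Coefficients & Output map & Exact filter\\ \midrule
Additive noise, drift with any non-Osgood modulus & Continuous & Exists in dimension 6\\ \addlinespace
Smooth & Continuous & Exists in dimension 6, on an event of probability $1-\delta$\\ \addlinespace
Additive noise, Osgood drift & Continuous & None in any dimension\\ \addlinespace
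Locally Lipschitz & Borel & None in any dimension\\ \addlinespace
Arbitrary & Locally H\"older & None in any dimension\\ \bottomrule
\end{tabular}
\caption{Finite dimensional filters for the cubic sensor}\label{tab:summary}
\end{table}

We draw three consequences.
\begin{itemize}
\item The classical non-existence of a finite dimensional filter for the cubic sensor extends to Lipschitz coefficients and arbitrary measurable outputs. It fails once the modulus of the drift is weakened by a factor $\log^2$.
\item For smooth coefficients and continuous outputs, the obstruction can be confined to an event of arbitrarily small probability, even over an infinite horizon.
\item Dimension alone does not measure the cost of approximating an SDE. A theory of optimal approximation over long times must also control the regularity of the reduced equation or of the output map.
\end{itemize}

Our construction is not a competitor to projection methods in numerical work. It stores information at arbitrarily fine scales, and the last row of the table shows that a high sensitivity of the output to the state is unavoidable.

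We leave three questions open. The first is whether an Osgood drift that is not Lipschitz can give an exact filter with a Borel output. The second is whether multiplicative noise in the realization allows a continuous output for SDEs with non-commuting noise. The third is the least dimension that can replace $2m+4$.

\appendix

\section{Appendix: The ramp function}
\label{app:ramp}

\begin{proof}[Proof of Lemma \ref{lem:ramp}]
For $x\geq0$ put $p_0(x)=e^{-x}/\omega(e^{-x})$. This is non-increasing by concavity, and integrable because Osgood's condition fails. In particular $c/\omega(c)\to0$ as $c\downarrow0$. The function $p_1(x)=p_0(x)(\int_x^\infty p_0)^{-1/2}$ is also integrable. Extend it by zero to $x<0$, and let $p$ be its convolution with $1/(1+x^2)$. Then $p$ is smooth and integrable, and
\[
|p^{(j)}|\leq C_jp,\qquad p(x)\geq\frac{C^{-1}}{1+x^2},\qquad \lim_{x\to\infty}\frac{p(x)}{p_0(x)}=\infty .
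\]
The last property follows from $p(x)\geq\frac12\int_{x-1}^xp_1$.

Define an increasing function $\beta$ for small positive arguments by $\beta(\int_x^\infty p)=e^{-x}$. Its $j$-th derivative is $O(e^{-x}p(x)^{-j})$, which tends to zero as $x\to\infty$. So $\beta$ extends smoothly by zero to $(-\infty,0]$. Also $\beta'/\omega(\beta)=p_0/p\to0$ as $s\downarrow0$. Keep $\beta$ unchanged near $0$, and continue it smoothly and monotonically so that it equals $1$ on $[1,\infty)$.

By concavity, $c\beta'/\omega(c\beta)\leq\beta'/\omega(\beta)$ for $0<c\leq1$. This is as small as we wish on a short enough interval $(0,s_0]$. On $[s_0,1]$ we have $c\beta'/\omega(c\beta)\leq(\beta'/\beta)\,c/\omega(c)$, which tends to zero uniformly as $c\downarrow0$.
\end{proof}

\end{document}
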